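\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title{Eigenvalue ranges and global regularity in the exponential\\ Phan-Thien--Tanner system for viscoelastic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential Phan-Thien--Tanner system, in which an incompressible viscous fluid transports and stretches a conformation tensor. In a bounded domain with no-slip boundary, and without stress diffusion, we prove that strong solutions are global for data of any size, both for two-dimensional flows with inertia and for three-dimensional creeping flows. The proof confines the eigenvalues of the tensor to a convex range that widens only logarithmically with the velocity gradient. We also justify the limit of vanishing stress diffusion on every finite time interval.
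\end{abstract}

\section{Introduction}

The Phan-Thien--Tanner (PTT) system \cite{PT77,P78} is a standard model for polymer melts and concentrated polymer solutions. Its unknowns are a velocity $u$, a pressure $P$ and a symmetric, positive semidefinite matrix $C$, the \emph{conformation tensor}. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set with smooth boundary. In the units of Section~\ref{sec:phys} the system reads
\begin{align}
&\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla P=\kappa\dv C+f,\qquad \dv u=0,\label{eq:u}\\
&\partial_tC+u\cdot\nabla C-LC-CL^T=\mu\Delta C-g(\tr C)(C-I),\label{eq:C}\\
&u=0,\quad \mu\,\partial_nC=0\ \text{ on }\partial\Omega,\qquad \rho u|_{t=0}=\rho u_0,\quad C|_{t=0}=C_0.\label{eq:bc}
\end{align}
Here $L=\xi D+W$, where $D$ and $W$ are the symmetric and skew-symmetric parts of $\nabla u$, and $\xi\in(0,1]$, $\kappa>0$ are constants. We take $\rho=1$ for flows with inertia and $\rho=0$ for creeping flows. The PTT model itself has $\mu=0$. We allow $\mu\in[0,1]$ because stress diffusion is a common regularisation.

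The relaxation rate $g:\R\to(0,\infty)$ is always assumed nondecreasing and locally Lipschitz. A constant $g$ with $\xi=1$ gives the Oldroyd-B model. The exponential PTT model \cite{P78} has
\begin{equation}\label{eq:exp}
g(s)=g_0e^{g_1s},\qquad g_0,g_1>0.
\end{equation}

For systems of this kind without stress diffusion, strong solutions exist locally in time, and globally for small data; see \cite{GS90,FGO98} for Oldroyd models and \cite{CLY19} for the linear PTT model. Global weak solutions were obtained in \cite{LM00} for the co-rotational Oldroyd model and in \cite{M11} for the FENE-P, Giesekus and PTT models. Continuation criteria in terms of the stress are given in \cite{CM01,KMT08}.

Much less is known about large strong solutions. Renardy \cite{R09} treated parallel shear flows, which are one-dimensional, using the sublinear growth of the stress with the shear rate. In higher dimensions the results we know of concern models whose structure bounds the stress \emph{independently of the flow}. These include rod models \cite{CM08,CS10}, co-rotational dumbbells \cite{LZZ08} and, closest to our setting, the Larson and pom-pom type models of Chupin \cite{Ch18}, all posed on the plane or the torus. The PTT equation has no such bound. For fixed $\mu>0$ the planar Oldroyd-B system is globally well posed \cite{CK12,WZZ26}, but the estimates degenerate as $\mu\to0$. We address two questions that these works leave open:
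\begin{itemize}
\item global regularity of the exponential PTT system for large data;
\item its approximation by the diffusive system over long times.
\end{itemize}

Fix $p\in(d+2,\infty)$ and let $X_p$ be the space of divergence-free fields in $W^{2-2/p,p}(\Omega)$ that vanish on $\partial\Omega$. Note that $X_p\subset C^1(\Ob)$. We assume that
\begin{equation}\label{eq:data}
C_0\in W^{1,p},\quad C_0=C_0^T\ge0,\quad f\in L^\infty(0,\infty;L^p),\quad u_0\in X_p\ \text{ if }\rho=1.
\end{equation}

\begin{definition}
A strong solution on $[0,T]$ is a pair $(u,C)$, with $C$ symmetric, that satisfies \eqref{eq:u}--\eqref{eq:bc} almost everywhere for some pressure, and such that
\begin{align}
&u\in L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)\ \text{ if }\rho=1,\qquad u\in L^\infty(0,T;W^{2,p})\ \text{ if }\rho=0,\nonumber\\
&C\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),\qquad \mu C\in L^2(0,T;H^2).\label{eq:class}
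\end{align}
It is global if this holds for every $T>0$.
\end{definition}

For such solutions $\nabla u$ is bounded and $C$ is continuous on $\Ob\times[0,T]$. We write
\begin{equation}\label{eq:mV}
m(t)=\max\Big\{2d,\max_{\Ob\times[0,t]}\tr C\Big\},\qquad V(t)=1+\|\nabla u\|_{L^\infty(\Omega\times(0,t))},\qquad w(t)=\int_0^tV.
\end{equation}

Our starting point is an idea that Wu, Xu and Zarnescu \cite{WXZ19}, building on \cite{IXZ15}, used for nematic liquid crystals. They split the tensor equation into simpler flows, check that each flow preserves one convex set defined by eigenvalues, and recombine the flows with a Trotter formula. The resulting bound does not depend on the diffusion coefficient. They also show that this invariance can fail when the tensor is stretched and not merely rotated.

For \eqref{eq:C} no fixed bounded range is invariant under all flows, so we let the range depend on the flow. Splitting then gives $g(m)\lesssim V$. On the other hand, we prove that $V\lesssim m^9\exp(K\int_0^tm)$. These two inequalities exclude blow-up as soon as
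\begin{equation}\label{eq:G}
\int_1^\infty\frac{\log g(s)}{s^2}\,ds=\infty .
\end{equation}
The exponential law \eqref{eq:exp} satisfies \eqref{eq:G}, with a logarithmically divergent integral, for all $g_0,g_1>0$.

\begin{theorem}\label{thm:main}{\bf [Global regularity for large data].}
Assume \eqref{eq:data} and \eqref{eq:G}, and let $d=2$ or $\rho=0$. For every $\mu\in[0,1]$, in particular for $\mu=0$, problem \eqref{eq:u}--\eqref{eq:bc} has a unique global strong solution. It satisfies $C\ge0$ and, for every $T>0$,
\[
\|u\|_{L^\infty(0,T;W^{1,\infty})}+\|C\|_{L^\infty(0,T;W^{1,p})}\le K_T ,
\]
with $K_T$ independent of $\mu$. If $\rho=0$ and $g$ is given by \eqref{eq:exp}, then $m(t)\le e^{K(1+t)}$ with $K$ independent of $t$ and $\mu$.
\end{theorem}

No smallness is required of the data, the force or the parameters. To our knowledge, this is the first large-data global regularity result in dimension $d\ge2$ for a non-diffusive differential viscoelastic model with Newtonian solvent whose stress has no flow-independent bound. Condition \eqref{eq:G} excludes the Oldroyd-B and linear PTT models, and we do not know whether it is necessary.

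The uniformity in $\mu$ answers the second question.

\begin{theorem}\label{thm:limit}{\bf [Limit of vanishing stress diffusion].}
Under the assumptions of Theorem~\ref{thm:main}, let $(u^\mu,C^\mu)$ be the solutions with common data. For every $T>0$ there is $K_T$ such that, for all $\mu\in[0,1]$,
\[
\sup_{[0,T]}\Big(\rho\|u^\mu-u^0\|_2^2+\|C^\mu-C^0\|_2^2\Big)+\int_0^T\|\nabla(u^\mu-u^0)\|_2^2\,dt\le K_T\,\mu .
\]
\end{theorem}

In the remaining case, $d=3$ and $\rho=1$, our result is conditional. The classical velocity criterion for a Newtonian fluid suffices, with no assumption on the stress.

\begin{theorem}\label{thm:3d}{\bf [Continuation in three dimensions with inertia].}
Assume \eqref{eq:data} and \eqref{eq:G}, and let $d=3$, $\rho=1$, $\mu\in[0,1]$. If the maximal existence time $T^*$ of the strong solution is finite, then $u\notin L^a(0,T^*;L^b)$ whenever $\frac2a+\frac3b=1$ and $3<b\le\infty$.
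\end{theorem}

Two obstacles arise in the proof. First, differentiating \eqref{eq:C} produces the coefficient $g'(\tr C)|C|$. For \eqref{eq:exp} this can be of order $V\log V$, which is too large for a borderline argument. We remove it by a suitable choice of matrix norm. Second, we need a logarithmic Lipschitz estimate in the spirit of \cite{BKM84,CM01} that holds up to a no-slip wall.

Section~\ref{sec:phys} relates the equations to their rheological form and is not used in the proofs. Section~\ref{sec:range} treats the tensor equation for a given flow, and Section~\ref{sec:stokes} treats the Stokes system for a given stress. The three theorems are proved in Section~\ref{sec:global}. Local existence is proved in the Appendix.

\subsection*{Notational conventions}
We set $(\nabla u)_{ij}=\partial_ju_i$, write $|\cdot|$ for the Frobenius norm and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Thus $|L|\le|\nabla u|$, and $|C|\le\tr C$ when $C\ge0$. Constants $c$ depend only on $\Omega$, $g$ and the Lebesgue exponents involved. Constants $K$ may also depend on $\kappa$, $\xi$, the data and $T$. No constant depends on $\mu$. For symmetric matrices and matrix fields we put
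\[
|H|_*=|H|+2|\tr H|,\qquad |\nabla C|_*=\max_{|e|=1}|\partial_eC|_*,\qquad \N(C)=\big\||\nabla C|_*\big\|_p .
\]
The seminorm $\N(C)$ is equivalent to $\|\nabla C\|_p$.

\section{Physical aspects}\label{sec:phys}

\subsection{The constitutive law and non-dimensionalisation}
In the exponential PTT model the polymer stress $\tau$ obeys
\[
\lambda\big(\partial_t\tau+u\cdot\nabla\tau-L\tau-\tau L^T\big)+\exp\Big(\frac{\varepsilon\lambda}{\eta_p}\tr\tau\Big)\tau=2\eta_pD .
\]
Here $\lambda$ is the relaxation time, $\eta_p$ the polymer viscosity, $\varepsilon>0$ the extensibility parameter and $1-\xi$ the slip parameter. The fluid has density $\varrho$ and total stress $-PI+2\eta_sD+\tau$, with solvent viscosity $\eta_s>0$. Put $C=I+(\xi\lambda/\eta_p)\tau$ and use units $\ell$ of length and $t_0$ of time. This gives \eqref{eq:u}--\eqref{eq:C} with $\mu=0$ and
\[
\rho=\frac{\varrho\ell^2}{\eta_st_0},\qquad \kappa=\frac{\eta_pt_0}{\xi\lambda\eta_s},\qquad g(s)=\frac{t_0}{\lambda}\exp\Big(\frac\varepsilon\xi(s-d)\Big).
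\]
When inertia is retained, we choose $t_0$ so that $\rho=1$. Our results therefore cover all Reynolds and Weissenberg numbers.

\subsection{Eigenvalue-range constraints}
The tensor $C$ is a normalised second moment of the end-to-end vectors of polymer strands, which explains the assumption $C_0\ge0$. Its eigenvalues have no upper constraint. For a homogeneous state in the planar extension $\nabla u=\mathrm{diag}(\gamma,-\gamma)$ we have $C_{11}'\ge(2\xi\gamma-g(\tr C))C_{11}$. A bound $\tr C\le m$ is thus eventually violated if $2\xi\gamma>g(m)$.

\section{Eigenvalue-range estimates for a given flow}\label{sec:range}

Let $\U_T$ be the set of divergence-free fields in $L^p(0,T;W^{2,p})\cap L^\infty(0,T;W^{1,\infty})$ that vanish on $\partial\Omega$. The goal of this section is the following statement.

\begin{proposition}\label{prop:range}
Let $u\in\U_T$, $\mu\in[0,1]$, and let $C_0$ be as in \eqref{eq:data}. Then \eqref{eq:C}, with the conditions on $C$ in \eqref{eq:bc}, has a unique solution in the class \eqref{eq:class}. It satisfies $C\ge0$ and, for $0<t\le T$,
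\begin{gather}
m(t)\le m(0)e^{2w(t)},\qquad g(m(t))\le g(m(0))+4V(t),\label{eq:range}\\
\N(C(t))\le e^{c_0w(t)}\N(C_0)+c_0\int_0^te^{c_0(w(t)-w(s))}m(s)\|\nabla^2u(s)\|_p\,ds,\label{eq:grad}
\end{gather}
where $c_0$ depends only on $\Omega$, $p$ and $g$.
\end{proposition}

\subsection{Estimates for the decomposed systems}
We use the compact convex sets
\[
\K_m=\Big\{C=C^T:\ \lambda_i(C)\ge0\text{ for all }i,\ \ \sum_i\lambda_i(C)\le m\Big\}.
\]
We begin with the ordinary differential equation
\begin{equation}\label{eq:ode}
C'=LC+CL^T-g(\tr C)(C-I),\qquad C(t_0)=C(t_0)^T\ge0,
\end{equation}
where $L=L(t)$ is a bounded measurable matrix on $[t_0,t_1]$.

\begin{lemma}\label{lem:ode}
(i) The solution of \eqref{eq:ode} exists on $[t_0,t_1]$ and is positive semidefinite. On $[t_0,t]$ the quantity $\max\{2d,\tr C\}$ grows at most by the factor $\exp(2\int_{t_0}^t|L|)$. If $m\ge2d$ and $g(m)\ge4|L|$ a.e., then $\K_m$ is invariant.

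(ii) If $C_1,C_2$ are solutions with coefficients $L_1,L_2$, then a.e.
\[
\frac{d}{dt}|C_1-C_2|_*\le c(1+|L_1|)\,|C_1-C_2|_*+c\,|L_1-L_2|\tr C_2 .
\]
\end{lemma}

\begin{proof}
(i) Positivity is classical \cite{H90}. Let $s=\tr C$, and let $B$ solve $B'=(L-\frac12g(s)I)B$ with $B(t_0)=I$. As long as the solution exists,
\[
C=B\Big(C(t_0)+\int_{t_0}^tg(s)B^{-1}B^{-T}\,dt'\Big)B^T\ge0 .
\]
Consequently, whenever $s\ge2d$,
\[
s'=2L:C-g(s)(s-d)\le s\big(2|L|-\tfrac12g(s)\big).
\]
All the assertions follow, since $g$ is positive and nondecreasing.

(ii) Put $H=C_1-C_2$ and $\sigma=\tr H$. Let $s_-\le s_+$ be the two traces, and let $C_+$ be one of $C_1,C_2$ with trace $s_+$. Write $g(\tr C_1)-g(\tr C_2)=\gamma\sigma$, where $\gamma\ge0$ and $\gamma=0$ if $\sigma=0$. Whichever trace is larger, we have
\[
H'=J-g(s_-)H-\gamma\sigma(C_+-I),\qquad \sigma'=\tr J-g(s_-)\sigma-\gamma\sigma(s_+-d),
\]
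with $J=L_1H+HL_1^T+(L_1-L_2)C_2+C_2(L_1-L_2)^T$. Since $C_+\ge0$, we have $|C_+-I|\le s_++d$. Hence
\[
\frac d{dt}|H|_*\le|J|_*+\gamma|\sigma|\big[(s_++d)-2(s_+-d)\big]=|J|_*+\gamma|\sigma|(3d-s_+).
\]
If $s_+\ge3d$, the last term is nonpositive. Otherwise $\gamma$ is at most the Lipschitz constant of $g$ on $[0,3d]$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $u\in\U_T$, $\mu=0$, and let $C(t_0)\in W^{1,p}$ be positive semidefinite. Solving \eqref{eq:ode} along particle paths gives a solution of \eqref{eq:C} on $[t_0,T]$ in the class \eqref{eq:class}, and
\[
\N(C(t))\le e^{c(w(t)-w(t_0))}\N(C(t_0))+c\int_{t_0}^te^{c(w(t)-w(s))}\|\tr C(s)\|_\infty\|\nabla^2u(s)\|_p\,ds .
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $X_s(x)$ be the position at time $s\le t$ of the particle that is at $x$ at time $t$. The map $X_s$ is a volume-preserving bi-Lipschitz bijection of $\Omega$, with Lipschitz constant at most $e^{w(t)-w(s)}$. Lemma~\ref{lem:ode}(ii) gives
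\begin{align*}
|C(x,t)-C(y,t)|_*&\le e^{c(w(t)-w(t_0))}\,|C(X_{t_0}(x),t_0)-C(X_{t_0}(y),t_0)|_*\\
&\quad+c\int_{t_0}^te^{c(w(t)-w(s))}\|\tr C(s)\|_\infty\,|L(X_s(x),s)-L(X_s(y),s)|\,ds .
\end{align*}
The compositions on the right belong to $W^{1,p}$. Taking difference quotients, we find that $C(t)\in W^{1,p}$ and that, with a larger $c$, a.e. in $\Omega$,
\[
|\nabla C(t)|_*\le e^{c(w(t)-w(t_0))}|\nabla C(t_0)|_*\circ X_{t_0}+c\int_{t_0}^te^{c(w(t)-w(s))}\|\tr C(s)\|_\infty|\nabla^2u(s)|\circ X_s\,ds .
\]
The estimate follows by taking $L^p$ norms. A change to Lagrangian variables shows that \eqref{eq:C} holds in distributions. Therefore $\partial_tC\in L^\infty(t_0,T;L^p)$.
\end{proof}

Let $e^{t\Delta}$ denote the Neumann heat semigroup. The scalar gradient bound in the next proof is well known; compare \cite{W05}.

\begin{lemma}\label{lem:heat}
If $C\in W^{1,p}$ takes values in $\K_m$, then so does $e^{t\Delta}C$. Moreover, $\N(e^{t\Delta}C)\le e^{ct}\N(C)$.
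\end{lemma}

\begin{proof}
The heat kernel is a probability density and $\K_m$ is convex, which proves the first claim.

Let $\phi\in W^{1,p}$ be scalar, $v=e^{t\Delta}\phi$ and $z=(|\nabla v|^2+\epsilon^2)^{1/2}$. Then $\partial_tz\le\Delta z$. Differentiating $\partial_nv=0$ tangentially gives $\partial_nz\le\beta z$, where $\beta$ bounds the second fundamental form of $\partial\Omega$. Let $\mathcal T_t$ be the heat semigroup with the Robin condition $\partial_nz=\beta z$; it preserves positivity. By comparison and $\epsilon\to0$, we get $|\nabla e^{t\Delta}\phi|\le \mathcal T_t|\nabla\phi|$.

Now $|\nabla C|_*=\sup_\ell|\nabla\ell(C)|$, where $\ell$ runs over the unit ball of the norm dual to $|\cdot|_*$. It follows that $|\nabla e^{t\Delta}C|_*\le \mathcal T_t|\nabla C|_*$. Finally, by the trace inequality, nonnegative solutions of the Robin problem satisfy
\[
\frac1p\frac d{dt}\int_\Omega z^p=-\frac{4(p-1)}{p^2}\int_\Omega|\nabla z^{p/2}|^2+\beta\int_{\partial\Omega}z^p\le c\int_\Omega z^p .\qedhere
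\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:range}}
\emph{Uniqueness.} Let $C_1,C_2$ be solutions in the class \eqref{eq:class}, corresponding to $(u_1,\mu_1)$ and $(u_2,\mu_2)$. Test the difference of the equations with $H=C_1-C_2$. By the H\"older and Sobolev inequalities,
\[
\|(u_1-u_2)\cdot\nabla C_2\|_2\le c\|\nabla(u_1-u_2)\|_2\|\nabla C_2\|_p .
\]
The diffusion terms contribute $-\mu_1\|\nabla H\|_2^2-(\mu_1-\mu_2)\int\nabla C_2:\nabla H$. Thus
\begin{equation}\label{eq:L2}
\frac d{dt}\|H\|_2^2\le K_1\Big(\|H\|_2^2+\|\nabla(u_1-u_2)\|_2\|H\|_2+|\mu_1-\mu_2|\Big),
\end{equation}
where $K_1$ depends on the solutions only through bounds for $\|\nabla u_i\|_\infty$ and $\|C_i\|_{W^{1,p}}$. Uniqueness follows.

\emph{Existence.} Let $h=T/n$ and define $C^h$ as follows. Start from $C_0$, follow the flow of Lemma~\ref{lem:transport} on each interval $[(k-1)h,kh)$, and set $C^h(kh)=e^{\mu h\Delta}C^h(kh-)$. By Lemmas~\ref{lem:ode}(i) and~\ref{lem:heat}, on $[0,t]$ the field $C^h$ takes values in $\K_m$ whenever
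\begin{equation}\label{eq:adm}
m\ge m(0)e^{2w(t)},\qquad\text{or}\qquad m\ge m(0)\ \text{ and }\ g(m)\ge4V(t).
\end{equation}
The heat steps between times $s$ and $t$ increase $\N$ by at most the factor $e^{c(t-s+h)}$, and $t-s\le w(t)-w(s)$. So Lemmas~\ref{lem:transport} and~\ref{lem:heat} give \eqref{eq:grad} for $C^h$, with $\|\tr C^h(s)\|_\infty$ in place of $m(s)$ and an extra factor $e^{ch}$.

In particular $C^h(t)$ is bounded in $W^{1,p}$, uniformly in $t$ and $h$. Using the equation between the heat steps, and $\|e^{\mu h\Delta}\phi-\phi\|_{(H^1)^*}\le h\|\nabla\phi\|_2$ across them, we obtain
\[
\|C^h(t)-C^h(s)\|_{(H^1)^*}=O(|t-s|+h).
\]
The embedding $W^{1,p}\subset C(\Ob)$ is compact. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on $\Ob\times[0,T]$ to a continuous $C\in L^\infty(0,T;W^{1,p})$.

If $\phi$ is a Neumann eigenfunction with $-\Delta\phi=\nu\phi$, then
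\begin{align*}
\int_\Omega(C^h(t)-C_0)\phi&=\int_0^t\!\!\int_\Omega C^h\,u\cdot\nabla\phi+\big[LC^h+C^hL^T-g(\tr C^h)(C^h-I)\big]\phi\\
&\quad+(e^{-\mu\nu h}-1)\sum_{0<kh\le t}\int_\Omega C^h(kh-)\phi .
\end{align*}
The last term tends to $-\mu\nu\int_0^t\int_\Omega C\phi$. Hence $C$ solves \eqref{eq:C}, regarded as an equation $\partial_tC-\mu\Delta C=G$ with $G\in L^2(0,T;L^2)$, datum in $H^1$, and the Neumann condition if $\mu>0$. This gives \eqref{eq:class}.

\emph{Estimates.} Inequality \eqref{eq:grad} follows by weak lower semicontinuity. On $[0,t]$ the limit takes values in $\K_m$ for every $m$ as in \eqref{eq:adm}. This proves $C\ge0$ and the first inequality in \eqref{eq:range}. If the second failed, the continuity of $g$ would provide $m\in[m(0),m(t))$ with $g(m)\ge4V(t)$. Then \eqref{eq:adm} would force $m(t)\le m$, a contradiction. \hfill$\Box$

\section{The Stokes system with a bounded stress}\label{sec:stokes}

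Let $\PP$ be the Helmholtz projection, $A=-\PP\Delta$ the Stokes operator with no-slip condition, and $S(t)=e^{-tA}$. We use the following known results.

\begin{itemize}
\item[(S1)] \cite{S77,G81} For $1<q<\infty$, $\PP$ is bounded on $L^q$, $A$ is invertible with $\|v\|_{W^{2,q}}\le c\|Av\|_q$, and $S(t)$ is an exponentially decaying analytic semigroup on $\PP L^q$. By interpolation and duality, $\|S(t)\PP\dv F\|_q\le ct^{-1/2}\|F\|_q$, and for $q>d$ and some $\nu>0$,
\[
\|\nabla^jS(t)\PP\phi\|_\infty\le ct^{-\frac j2-\frac d{2q}}e^{-\nu t}\|\phi\|_q,\qquad j=0,1.
\]
\item[(S2)] \cite{S77,GS91} For $v_0\in X_p$ and $G\in L^p(0,T;L^p)$, the solution of $\partial_tv+Av=\PP G$, $v(0)=v_0$, satisfies
\[
\|\partial_tv\|_{L^p(0,T;L^p)}+\|v\|_{L^p(0,T;W^{2,p})}+\sup_{[0,T]}\|v\|_{X_p}\le c\big(\|v_0\|_{X_p}+\|G\|_{L^p(0,T;L^p)}\big).
\]
\item[(S3)] \cite{AG13} $\|\nabla S(t)v\|_\infty\le ct^{-1/2}\|v\|_\infty$ for $0<t\le1$ and divergence-free $v\in C_c^\infty(\Omega)$. By density this holds for divergence-free $v\in W_0^{1,p}$.
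\item[(S4)] \cite[\S IV.6]{Ga11} If $v\in W^{1,4}_0$, $\pi\in L^4$ and $-\Delta v+\nabla\pi=G$, then $\|\nabla v\|_4\le c(\|G\|_{W^{-1,4}}+\|\dv v\|_4)$.
\item[(S5)] \cite[\S III.3]{Ga11} Let $U$ lie in a ball of radius $r$ and be star-shaped with respect to a ball of radius $r/4$. Every $\psi\in L^2(U)$ of mean zero equals $\dv\phi$ for some $\phi\in H^1_0(U)$ with $r^{-1}\|\phi\|_2+\|\nabla\phi\|_2\le c\|\psi\|_2$.
\end{itemize}
Since $\partial\Omega$ is smooth, (S5) applies to $U_r(x)=\Omega\cap B_r(x)$ for all $x\in\Ob$ and all sufficiently small $r$.

\subsection{An endpoint resolvent estimate}
We need the bound for $S(t)\PP\dv F$ in (S1) at $q=\infty$. Abe \cite{A16} proved a version with a fractional power of $\|\nabla F\|_\infty$ on the right, and related endpoint results appear in \cite{GSh24,BG26}. We give a direct proof of the form required here.

\begin{lemma}\label{lem:res}
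For $F\in W^{1,p}$ and $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$,
\[
\|(\lambda+A)^{-1}\PP\dv F\|_\infty\le c|\lambda|^{-1/2}\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|F\|_\infty=1$ and $u=(\lambda+A)^{-1}\PP\dv F\in W^{2,p}$. With the associated pressure $P$,
\begin{equation}\label{eq:weak}
\int_\Omega P\,\dv\phi=\int_\Omega(\nabla u+F):\nabla\phi+\lambda\int_\Omega u\cdot\phi,\qquad\phi\in H^1_0(\Omega).
\end{equation}
In the sector considered, $|\lambda|a+b\le c|\lambda a+b|$ for all $a,b\ge0$. The choice $\phi=\bar u$ therefore gives $\|\nabla u\|_2\le c$. For $|\lambda|$ in a bounded range, (S4) then proves the lemma.

For large $|\lambda|$, put $\delta=|\lambda|^{-1/2}$ and $r=N\delta$. The number $N\ge4$ will be fixed in Step 2, and until then $c$ does not depend on it. We may assume that $r$ is small in terms of $\Omega$. Set
\[
E=|F|+|\nabla u|+\delta^{-1}|u|,\qquad M=\sup_{x\in\Ob}r^{-d/2}\|E\|_{L^2(U_r(x))}<\infty .
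\]
Write $(P)_U$ for the mean of $P$ over $U$. By \eqref{eq:weak} and (S5),
\begin{equation}\label{eq:pdelta}
\|P-(P)_{U_\delta(x)}\|_{L^2(U_\delta(x))}\le c\|E\|_{L^2(U_\delta(x))},\qquad x\in\Ob .
\end{equation}
At the scale $r$ the same argument would lose a factor $N$. We first reduce this loss to $N^{1/2}$.

\medskip\noindent\emph{Step 1. For $x_0\in\Ob$ and $U=U_{2r}(x_0)$,}
\begin{equation}\label{eq:pr}
\|P-(P)_U\|_{L^2(U)}\le cN^{1/2}Mr^{d/2}.
\end{equation}
Let $\psi\in L^2(U)$ have mean zero and norm one. Take $\phi$ from (S5) and extend both functions by zero. Put $v=\PP\phi=\phi-\nabla h$, where $\Delta h=\psi$ and $\partial_nh=0$. With $\omega(x)=(1+|x-x_0|/r)^{-1}$, we claim that
\begin{equation}\label{eq:v}
r^{-1}\|v\|_{L^2(U_r(x))}\le c\,\omega(x)^{d-\frac12},\qquad\|\nabla v\|_{L^2(U_r(x))}\le c\,\omega(x)^{d+\frac12}.
\end{equation}
For $|x-x_0|\le8r$ this follows from $\|v\|_2\le\|\phi\|_2\le cr$ and $\|\nabla^2h\|_2\le c$. If $\ell=|y-x_0|\ge7r$, then $\phi=0$ in $U_{\ell/2}(y)$, and $h$ is harmonic there with zero Neumann data on $\partial\Omega$. Take $q=d/(d-\frac12)\in(1,2)$. Local estimates for the Neumann problem and the $L^q$ bound for $\PP$ give
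\[
|\nabla h(y)|+\ell|\nabla^2h(y)|\le c\ell^{-d/q}\|\nabla h\|_q\le c\ell^{-d/q}\|\phi\|_q\le cr^{1-d/2}(r/\ell)^{d-\frac12}.
\]
This proves \eqref{eq:v}.

Let $\Gamma=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$ and $\chi=(1-\delta^{-1}\dist(\cdot,\partial\Omega))_+$. The field $\phi-(1-\chi)v=\nabla h+\chi v$ belongs to $H^1_0(\Omega)$. Since $\int u\cdot\nabla h=0$, using it in \eqref{eq:weak} gives
\begin{equation}\label{eq:test}
\int P\psi=\int(\nabla u+F):\nabla\big(\phi-(1-\chi)v\big)+\lambda\int u\cdot\chi v-\int P\,\dv(\chi v).
\end{equation}
Put $Z=|\nabla\phi|+|\nabla v|+\delta^{-1}|v|\mathbf 1_\Gamma$. The first two terms on the right are bounded by $c\int EZ$.

For the third term, take a partition of unity $\{\theta_i\}$ on $\Ob$ subordinate to balls $B_\delta(x_i)$, $x_i\in\Ob$, with bounded overlap and $|\nabla\theta_i|\le c/\delta$. Since $v\cdot n=0$ on $\partial\Omega$, each function $\dv(\theta_i\chi v)=v\cdot\nabla(\theta_i\chi)$ has integral zero. So \eqref{eq:pdelta} yields
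\[
\Big|\int P\,\dv(\chi v)\Big|\le c\sum_i\|E\|_{L^2(U_\delta(x_i))}\|Z\|_{L^2(U_\delta(x_i))}.
\]
Let $\{z_j\}$ be a maximal $r/2$-separated subset of $\Ob$. Each $U_\delta(x_i)$ lies in some $U_r(z_j)$. Grouping the terms accordingly and using the Cauchy--Schwarz inequality, we deduce from \eqref{eq:test} that
\[
\Big|\int P\psi\Big|\le cMr^{d/2}\sum_j\|Z\|_{L^2(U_r(z_j))}.
\]
The one-dimensional Sobolev inequality on normal segments of length $r$ gives
\[
\|v\|_{L^2(\Gamma\cap B_r(z))}\le cN^{-1/2}\big(\|v\|_{L^2(U_{3r}(z))}+r\|\nabla v\|_{L^2(U_{3r}(z))}\big).
\]
Together with \eqref{eq:v}, this shows that
\[
\sum_j\|Z\|_{L^2(U_r(z_j))}\le c\sum_j\omega(z_j)^{d+\frac12}+cN^{1/2}\sum_{j:\,B_r(z_j)\cap\Gamma\ne\emptyset}\omega(z_j)^{d-\frac12}.
\]
The ball $B_{2^kr}(x_0)$ contains at most $c2^{kd}$ points of the first sum and at most $c2^{k(d-1)}$ points of the second. Both sums are therefore bounded by $c$, and \eqref{eq:pr} follows.

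\medskip\noindent\emph{Step 2. The bound on $M$.}
Take $\eta\in C_c^\infty(B_{2r}(x_0))$ with $\eta=1$ on $B_r(x_0)$ and $|\nabla^k\eta|\le cr^{-k}$ for $k\le2$. The choice $\phi=\eta^2\bar u$ in \eqref{eq:weak} gives
\begin{align*}
\int\eta^2\big(\delta^{-2}|u|^2+|\nabla u|^2\big)&\le\frac cr\int_U\big(|P-(P)_U|+E\big)|u|+c\int_U|\nabla u|\\
&\le cr^d\big(N^{-1/2}M^2+M\big).
\end{align*}
Here we used \eqref{eq:pr} and $\|u\|_{L^2(U)}\le c\delta Mr^{d/2}$. Taking the supremum over $x_0$, we obtain $M^2\le c(1+M+N^{-1/2}M^2)$. We now fix $N$ large and conclude that $M\le c$.

\medskip\noindent\emph{Step 3. The pointwise bound.}
We have
\[
-\Delta(\eta u)+\nabla\big(\eta(P-(P)_U)\big)=\dv(\eta F)+G,
\]
where $G=(P-(P)_U)\nabla\eta-(F+2\nabla u)\nabla\eta-u\Delta\eta-\lambda\eta u$ vanishes outside $U$. By Steps 1 and 2,
\[
\|G\|_2+\|\nabla(u\cdot\nabla\eta)\|_2\le cr^{d/2-1}.
\]
Since $d\le3$, the Sobolev and H\"older inequalities give
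\[
\|G\|_{W^{-1,4}}\le c\|G\|_{4d/(d+4)}\le cr^{d/4},\qquad\|\dv(\eta u)\|_4=\|u\cdot\nabla\eta\|_4\le cr^{d/4}.
\]
Hence $\|\nabla(\eta u)\|_4\le cr^{d/4}$ by (S4). Morrey's inequality now gives $|u(x_0)|\le cr\le c\delta$.
\end{proof}

\subsection{The logarithmic Lipschitz estimate}

\begin{proposition}\label{prop:log}
For $F\in W^{1,p}$ and $t>0$,
\begin{equation}\label{eq:Sinf}
\|S(t)\PP\dv F\|_\infty\le ct^{-1/2}\|F\|_\infty .
\end{equation}
Moreover, for all $M_0\ge1$ and $M_1\ge0$ there is a function $k$ with $\int_0^\infty k\le cM_0\log(e+M_1)$ such that
\[
\|\nabla S(t)\PP\dv F\|_\infty\le k(t)\qquad\text{whenever }\ \|F\|_\infty\le M_0,\ \ \|\nabla F\|_p\le M_1 .
\]
\end{proposition}

\begin{proof}
Estimate \eqref{eq:Sinf} follows from Lemma~\ref{lem:res} and the Dunford integral of $e^{\lambda t}(\lambda+A)^{-1}$ over the rays $\arg\lambda=\pm3\pi/4$.

Let $\gamma=\frac12+\frac d{2p}<1$ and $t_0=(e+M_1)^{-1/(1-\gamma)}$. By (S1) we may take $k(t)=cM_1t^{-\gamma}$ for $t<t_0$ and $k(t)=cM_0e^{-\nu t}$ for $t>1$. For $t_0\le t\le1$ we write $S(t)=S(t/2)S(t/2)$ and use (S3) and \eqref{eq:Sinf}, which allows $k(t)=cM_0/t$. Integration in $t$ finishes the proof.
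\end{proof}

\section{Global regularity and the limit of vanishing stress diffusion}\label{sec:global}

\subsection{A priori estimates}
Let $(u,C)$ be a strong solution on $[0,T']$, where $T'\le T$. If $\rho=1$, assume that
\begin{equation}\label{eq:serrin}
\|u\|_{L^a(0,T';L^b)}\le\Lambda,\qquad\frac2a+\frac db=1,\quad d<b\le\infty .
\end{equation}
In this subsection $K$ may depend on $\Lambda$, but not on $T'$. \emph{If $\rho=0$, it does not depend on $T$ either.}

Let $\zeta(t)$ be the right-hand side of \eqref{eq:grad}, with $1+\N(C_0)$ in place of $\N(C_0)$. Then
\begin{equation}\label{eq:zeta}
\zeta\ge1,\qquad\|\nabla C(t)\|_p\le c\zeta(t),\qquad\zeta'=c_0V\zeta+c_0m\|\nabla^2u\|_p .
\end{equation}
The functions $m$, $V$ and $\zeta$ are nondecreasing.

\begin{proposition}\label{prop:V}
For $0<t\le T'$,
\begin{equation}\label{eq:key}
V(t)+\log\zeta(t)\le Km(t)^9\exp\Big(K\int_0^tm\Big).
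\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\rho=0$. Then
\[
u(t)=A^{-1}\PP(\kappa\dv C(t)+f(t))=\int_0^\infty S(s)\PP(\kappa\dv C(t)+f(t))\,ds .
\]
By (S1) and Proposition~\ref{prop:log}, $\|\nabla^2u\|_p\le K\zeta$ and $V\le Km\log(e+\zeta)$. So \eqref{eq:zeta} gives $\frac d{dt}\log(e+\zeta)\le Km\log(e+\zeta)$, and \eqref{eq:key} follows.

Now let $\rho=1$. We use the formula
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+\int_0^tS(t-s)\PP f\,ds+\int_0^tS(t-s)\PP\dv(\kappa C-u\otimes u)\,ds .
\end{equation}
By (S1) and (S2), the first two terms are bounded by $K$ in $W^{1,\infty}$.

\medskip\noindent\emph{Step 1. The velocity.}
Let $y(t)=\|u(t)\|_\infty$. Note that $\frac12+\frac d{2b}=1-\frac1a$. By (S1) and \eqref{eq:Sinf},
\[
y(\tau)\le Km(t)+c\int_0^\tau(\tau-s)^{\frac1a-1}\|u(s)\|_b\,y(s)\,ds,\qquad\tau\le t .
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $s^{1/a-1}$ maps $L^q$ to $L^8$, where $\frac1q=\frac1a+\frac18<1$. Using \eqref{eq:serrin}, divide $[0,t]$ into at most $K$ intervals $[t_{j-1},t_j]$ on which the $L^aL^b$ norm of $u$ is below a small fixed constant. The finite numbers $Y_j=\|y\|_{L^8(0,t_j)}$ then satisfy
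\[
Y_j\le Km(t)+KY_{j-1}+\tfrac12Y_j .
\]
Hence $\|y\|_{L^8(0,t)}\le Km(t)$. Returning to \eqref{eq:duhamel}, and using \eqref{eq:Sinf} and H\"older's inequality, we get
\begin{equation}\label{eq:uinf}
y(t)\le Km(t)+c\int_0^t(t-s)^{-1/2}y(s)^2\,ds\le Km(t)^2 .
\end{equation}

\noindent\emph{Step 2. The gradient of the stress.}
By interpolation, $\|u\cdot\nabla u\|_p\le cy^{3/2}\|u\|_{W^{2,p}}^{1/2}$. So (S2), \eqref{eq:uinf} and Young's inequality give
\begin{equation}\label{eq:W2p}
\|u(\tau)\|_{X_p}^p+\int_0^\tau\|u\|_{W^{2,p}}^p\le Km(\tau)^{6p}+K\int_0^\tau\zeta^p .
\end{equation}
By \eqref{eq:zeta}, $(\zeta^p)'\le cV\zeta^p+cm(\zeta^p+\|\nabla^2u\|_p^p)$. Fix $t$. Integrating and using \eqref{eq:W2p}, we find for $\tau\le t$ that
\[
\zeta(\tau)^p\le Km(t)^{6p+1}+K\int_0^\tau\big(V(s)+m(t)\big)\zeta(s)^p\,ds .
\]
Gronwall's lemma in the variable $\tau$ yields
\begin{equation}\label{eq:logzeta}
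\log(e+\zeta(t))\le K\big(m(t)+w(t)\big).
\end{equation}

\noindent\emph{Step 3. The gradient of the velocity.}
On $[0,t]$ we have $\|u\otimes u\|_\infty\le Km(t)^4$ and $\|\nabla(u\otimes u)\|_p\le Km(t)^2V(t)$. Apply Proposition~\ref{prop:log} separately to $C$ and to $u\otimes u$ in \eqref{eq:duhamel}. With all functions evaluated at $t$, this gives
\[
V\le Km\log(e+\zeta)+Km^4\log(e+m^2V).
\]
Since $\log(e+m^2V)\le c(m+V^{1/2})$, the last term is at most $\frac12V+Km^8$. By \eqref{eq:logzeta} we conclude that
\[
w'=V\le Kmw+Km^8 .
\]
Therefore $w(t)\le Km(t)^8\exp(K\int_0^tm)$. Inserting this in the last display and in \eqref{eq:logzeta} proves \eqref{eq:key}.
\end{proof}

We now combine \eqref{eq:key} with the eigenvalue-range estimate.

\begin{proposition}\label{prop:m}
For $0<t\le T'$,
\begin{equation}\label{eq:carleman}
\int_{m(0)}^{m(t)}\frac{\log g(s)}{s^2}\,ds\le K(1+t).
\end{equation}
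\end{proposition}

\begin{proof}
By \eqref{eq:range} and \eqref{eq:key},
\[
\log g(m(\tau))\le K+9\log m(\tau)+K\int_0^\tau m,\qquad0<\tau\le t .
\]
The function $m$ is continuous and nondecreasing. Given $s\in(m(0),m(t)]$, choose $\tau\le t$ with $m(\tau)=s$. Then
\[
\log g(s)\le K+9\log s+K\int_0^tm(t')\,\mathbf 1_{\{m(t')\le s\}}\,dt' .
\]
Divide by $s^2$ and integrate in $s$. The first two terms contribute at most $K$. By Fubini's theorem, the last one contributes at most
\[
K\int_0^tm(t')\int_{m(t')}^\infty\frac{ds}{s^2}\,dt'=Kt .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:3d}}
By Proposition~\ref{prop:local} there is a unique strong solution on a maximal interval $[0,T^*)$, and $C\ge0$. Let $T\le T^*$ be finite. Suppose that $\rho=0$, or that \eqref{eq:serrin} holds with the same $\Lambda$ for all $T'<T$.

By \eqref{eq:G} and \eqref{eq:carleman}, $m$ is bounded on $[0,T)$. By \eqref{eq:key}, so are $V$ and $\|C\|_{W^{1,p}}$. If $\rho=1$, then \eqref{eq:W2p} also bounds $\|u\|_{X_p}$. Proposition~\ref{prop:local}, applied at a time close to $T$, continues the solution beyond $T$. Hence $T<T^*$. This proves Theorem~\ref{thm:3d}, and it shows that $T^*=\infty$ when $\rho=0$.

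If $d=2$ and $\rho=1$, test \eqref{eq:u} with $u$ and integrate the trace of \eqref{eq:C}. The terms containing $D:C$ cancel, and
\begin{align*}
\frac d{dt}\Big(\frac12\|u\|_2^2+\frac\kappa{2\xi}\int_\Omega\tr C\Big)+\|\nabla u\|_2^2&=\int_\Omega f\cdot u-\frac\kappa{2\xi}\int_\Omega g(\tr C)(\tr C-d)\\
&\le\frac12\|\nabla u\|_2^2+K .
\end{align*}
Since $\tr C\ge0$, this bounds $u$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. Ladyzhenskaya's inequality gives \eqref{eq:serrin} with $a=b=4$ and $\Lambda$ independent of $\mu$. So $T^*=\infty$ in this case too.

In the cases covered by Theorem~\ref{thm:main}, all these bounds are independent of $\mu$. Finally, for $\rho=0$ and the law \eqref{eq:exp}, inequality \eqref{eq:carleman} gives $g_1\log m(t)\le K(1+t)$ for all $t>0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:limit}}
Consider two strong solutions with the same data and with diffusion coefficients $\mu_1,\mu_2$. Let $v=u_1-u_2$ and $H=C_1-C_2$. Testing the difference of the momentum equations with $v$ gives
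\[
\frac\rho2\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le\kappa\|H\|_2\|\nabla v\|_2+\rho\|\nabla u_2\|_\infty\|v\|_2^2 .
\]
Combining this with \eqref{eq:L2} and Young's inequality, we obtain
\begin{equation}\label{eq:diff}
\frac d{dt}\big(\rho\|v\|_2^2+\|H\|_2^2\big)+\|\nabla v\|_2^2\le K_2\big(\rho\|v\|_2^2+\|H\|_2^2+|\mu_1-\mu_2|\big).
\end{equation}
The constant $K_2$ depends on the solutions only through bounds for $\|\nabla u_i\|_\infty$ and $\|C_i\|_{W^{1,p}}$. For $\mu_1=\mu$ and $\mu_2=0$, Theorem~\ref{thm:main} shows that $K_2$ is independent of $\mu$. Gronwall's lemma gives the result. \hfill$\Box$

\appendix
\section{Local existence}

The argument is of standard type \cite{GS90,FGO98}. We include it because we need it for general $g$ and all $\mu\in[0,1]$.

\begin{proposition}\label{prop:local}
Assume \eqref{eq:data}, and let $d\in\{2,3\}$, $\rho\in\{0,1\}$, $\mu\in[0,1]$. Strong solutions are unique. One exists on an interval $[0,T]$ whose length depends on the data only through an upper bound $R_0\ge1$ for $\|C_0\|_{W^{1,p}}+\rho\|u_0\|_{X_p}+\|f\|_{L^\infty(0,\infty;L^p)}$.
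\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:diff}, whose derivation applies to any two strong solutions.

Let $T\le1$. Denote by $\|v\|_T$ the left-hand side of the estimate in (S2) if $\rho=1$, and the norm of $L^\infty(0,T;W^{2,p})$ if $\rho=0$. By weak compactness, the set $\mathcal B=\{v\in\U_T:\|v\|_T\le R\}$ is complete for the metric
\[
\mathsf d(v_1,v_2)=\|\nabla(v_1-v_2)\|_{L^2(0,T;L^2)}+\rho\|v_1-v_2\|_{L^\infty(0,T;L^2)} .
\]
For $v\in\mathcal B$, let $C[v]$ be given by Proposition~\ref{prop:range}. Let $u=\Phi(v)$ solve
\[
\rho\,\partial_tu+Au=\PP\big(\kappa\dv C[v]+f-\rho\dv(v\otimes v)\big),\qquad\rho u(0)=\rho u_0 .
\]

For the velocity $v$ we have $w(T)\le T(1+cR)$ and $\int_0^T\|\nabla^2v\|_p\le cT^{1-1/p}R$. If $T$ is small in terms of $R$, then \eqref{eq:range} and \eqref{eq:grad} give $\|C[v]\|_{L^\infty(0,T;W^{1,p})}\le cR_0$. By (S1) or (S2),
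\[
\|\Phi(v)\|_T\le c_1(1+\kappa)R_0+cT^{1/p}R^2,
\]
with $c_1$ independent of $R$. Take $R=2c_1(1+\kappa)R_0$ and then $T$ small. Then $\Phi(\mathcal B)\subset\mathcal B$.

Let $K_R$ denote constants that depend on $R$ but not on $T$. By \eqref{eq:L2},
\[
\|C[v_1]-C[v_2]\|_{L^\infty(0,T;L^2)}\le K_RT^{1/2}\,\mathsf d(v_1,v_2).
\]
The quantity $\rho\|v_1\otimes v_1-v_2\otimes v_2\|_{L^2(0,T;L^2)}$ obeys the same bound. The energy estimate for the Stokes system now gives $\mathsf d(\Phi(v_1),\Phi(v_2))\le K_RT^{1/2}\,\mathsf d(v_1,v_2)$. For small $T$ the map $\Phi$ is a contraction, and its fixed point $u$ gives the strong solution $(u,C[u])$.
\end{proof}

\end{document}
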